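\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remarkk}{Remark}
\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hspace*{\fill}$\Box$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\vartheta}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Causal couplings under the parabolic H\"ormander condition]{Causal couplings of diffusions under the parabolic H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract : }{\small We prove that Brownian motion, together with all its iterated path and time integrals up to any given order, can be successfully coupled by an adapted map which preserves the Wiener measure. This is the causal form of Kendall's coupling conjecture. It follows that diffusions satisfying the parabolic H\"ormander condition can be coupled from nearby points by such maps. On nilpotent groups, and under this condition on compact manifolds, the coupling property is equivalent to its causal version. Causality has a price in the rate. With time integrals, the best tail exponent of the coupling time is positive but exponentially small in the dimension. Without them it equals $1/2$. The proofs use neither Malliavin calculus nor heat kernel estimates.}

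\section*{{}}
Consider the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=V_0(X_t)dt+\sum_{i=1}^d V_i(X_t)\circ dB^i_t\ ;\ X_0=x,
\end{equation}
and denote its solution by $X^x(B)$. A pair of Brownian motions $(B,B')$ gives a \textit{successful coupling} from $x$ and $y$ if $X^x_t(B)=X^y_t(B')$ for all large $t$. Maximal couplings \cite{Gr} provide such pairs whenever the laws merge in total variation, but they use the whole of both trajectories. Ben Arous, Cranston and Kendall \cite{BCK} began the search for couplings of hypoelliptic diffusions which do not anticipate. Kendall \cite{K} conjectured that finite families of iterated path and time integrals can always be coupled in a co-adapted way. The question for~(\ref{SDE}) under the parabolic H\"ormander condition is stated in \cite{BK}, where it is also explained that this condition is necessary for analytic coefficients.

Co-adapted couplings have been built for the Heisenberg group and for Kolmogorov diffusions (\cite{BCK}, \cite{KP}), for all L\'evy areas \cite{K}, and for polynomial Stratonovich integrals of a planar Brownian motion \cite{BK}. Couplings which look ahead give better rates for Kolmogorov diffusions and in step two (\cite{BK2}, \cite{BGM}, \cite{Be}, \cite{ABBF}, \cite{LN}).

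In the terminology of Lassalle \cite{La}, a co-adapted coupling is a transference plan which is \textit{causal} in both directions. The basic object of \cite{La} is the larger set $\Pi_c(\mu,\mu)$ of plans which are causal from $B$ to $B'$, where $\mu$ is the Wiener measure. Its deterministic elements come from the set $\mathcal{R}_a(\mu,\mu)$ of adapted maps which preserve $\mu$. Such a map reads $B$ in real time and produces an exact Brownian motion $B'$. In this paper we solve the coupling problem for these maps. We make no claim on its co-adapted form: our $B'$ is a Brownian motion in its own filtration, and need not be one in the filtration of $B$.

The paper has two parts. The first (Section~\ref{1}--Section~\ref{5}) concerns the \textit{signature} $S_t(B)$, which collects the iterated integrals of $(t,B_t)$ up to a fixed order. For every group element $g$ whose time coordinate vanishes, Theorem~\ref{main} provides a map $\Psi_g\in\mathcal{R}_a(\mu,\mu)$ and a stopping time $\tau$ such that
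\begin{equation}\label{intro}
S_t(\Psi_g(B))=g\,S_t(B)\quad\text{for all }t\geq\tau,\qquad E[\tau^{\beta/2}]\leq C\|g\|^\beta,
\end{equation}
for some $\beta>0$. Time integrals are the main difficulty. A quantity such as $\int |B_s|^2ds$ cannot be decreased by any control, so one path cannot simply be steered onto the other. Theorem~\ref{rates} shows that this affects every causal plan: for signatures of order at least four, the exponent $\beta$ has to be exponentially small in $d$. Without time integrals, the supremum of the admissible $\beta$ is $1$ in every dimension and order.

The second part (Section~\ref{6}) concerns~(\ref{SDE}). Under the parabolic H\"ormander condition, Theorem~\ref{hor} couples solutions from nearby points by an adapted map, in a short time and with probability close to one. Corollary~\ref{compact} gives successful couplings with exponential tails on compact manifolds.

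As in \cite{BCK}, \cite{KP} and \cite{K}, we argue by induction on the order, and remove the top layer by a sequence of shrinking cycles. A cycle rests on two observations. First, a self-similar control brings the two signatures arbitrarily close, with a probability which does not depend on the precision (Proposition~\ref{steer}). This control changes the law of $B'$ a great deal. Second, a discrepancy in the top layer is central, so it does not grow while one waits. The control can therefore be applied at a random time, which makes the change of law as small as we please (Lemma~\ref{dilute}). The remaining error is removed by a causal maximal coupling (Lemma~\ref{ctv}). In discrete time, such couplings and their dimension-free bounds appear in the work of Beiglb\"ock and Zona \cite{BZ}. To pass from plans to maps we take the auxiliary randomness from an initial piece of the path, in the spirit of \cite{BL}.

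\section{Preliminaries and notation}\label{1}

\subsection{Framework}
Let $W$ be the space of continuous paths $\omega:\R_+\to\R^d$ with $\omega(0)=0$, and set $\sh_s\omega:=\omega(s+\cdot)-\omega(s)$. The set $\Pi_c(\mu,\mu)$ consists of the laws of pairs $(B,B')$ such that, in some filtration, $B$ is a Brownian motion and $B'$ is an adapted process of law $\mu$ (see Section 4 of \cite{La}). The set $\mathcal{R}_a(\mu,\mu)$ consists of the maps $\Psi:W\to W$ which are adapted to the augmented natural filtration and satisfy $\Psi_\star\mu=\mu$. A \textit{control} is a piecewise linear path starting from $0$. The constant $C$ may change from line to line.

\subsection{Signatures}
The \textit{weight} $|w|$ of a word $w$ in the letters $0,1,\dots,d$ is its length, with the letter $0$ counted twice. Fix an \textit{order} $r\geq1$. Let $\mathbb{T}$ be the free associative algebra on $e_0,\dots,e_d$, modulo the words of weight larger than $r$. Write $\langle a,w\rangle$ for the coordinates of $a\in\mathbb{T}$. Let $\mathfrak{g}\subset\mathbb{T}$ be the Lie algebra generated by $e_0,\dots,e_d$, let $\mathfrak{g}_0$ be its ideal generated by $e_1,\dots,e_d$, and set
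$$G:=\exp\mathfrak{g},\qquad G_t:=\{g\in G\mid\langle g,0\rangle=t\}.$$
Thus $G_0=\exp\mathfrak{g}_0$, and $G_0=G\simeq\R^d$ if $r=1$. By the \textit{driftless case} we mean the same objects with the letter $0$ removed. Define
$$\|g\|:=\max_{w\neq\emptyset}|\langle g,w\rangle|^{1/|w|}.$$
The binomial formula gives $\|gh\|\leq\|g\|+\|h\|$ on $G$. Inversion reverses words up to a sign, so $\|g^{-1}\|=\|g\|$. For $a,s>0$, $\delta_{a,s}$ denotes the automorphism which multiplies $e_1,\dots,e_d$ by $a$, and $e_0$ by $s$.

The signature of a continuous semimartingale $\omega$ is the $G$-valued solution of
$$dS_t=S_te_0\,dt+\sum_{i=1}^dS_te_i\circ d\omega^i_t\ ;\ S_0=1.$$
Its coordinates are the iterated path and time integrals of $\omega$. We fix a Borel adapted version under $\mu$. This defines $S(B')$ for every process $B'$ whose law is absolutely continuous with respect to $\mu$. We use the relations
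\begin{equation}\label{chen}
S_{s+t}(\omega)=S_s(\omega)S_t(\sh_s\omega),\qquad S_{st}(a\,\omega(\cdot/s))=\delta_{a,s}S_t(\omega).
\end{equation}
In particular, $\sup_{s\leq t}\|S_s(B)\|$ has $L^p$ norm $C_p\sqrt t$ for every $p<\infty$. For a control $\phi$, $S_t(\phi+\eps B)$ is a polynomial in $\eps$, with coefficients in every $L^p$ and with constant term $S_t(\phi)$.

Given $g\in G_0$ and a pair $(B,B')$, the \textit{discrepancy} is the $G_0$-valued process
$$g_t:=S_t(B')^{-1}\,g\,S_t(B).$$
It satisfies
\begin{equation}\label{tri}
\|g_t\|\leq\|g\|+\|S_t(B)\|+\|S_t(B')\|.
\end{equation}

\begin{lemma}\label{mom}
Let $0<\alpha<\alpha'$, let $B$ have law $\mu$, and let $\tau\geq0$ be any random variable with $E[\tau^{\alpha'/2}]\leq a^{\alpha'}$. Then $E[\sup_{t\leq\tau}\|S_t(B)\|^\alpha]\leq Ca^\alpha$.
\end{lemma}
\nproof By scaling, take $a=1$. Choose $q>1/2$ with $2q\alpha<\alpha'$. Summing over dyadic intervals shows that $\sup_t(1+t)^{-q}\|S_t(B)\|$ belongs to every $L^p$. H\"older's inequality gives the result. \nqed

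\subsection{Rules}
Let $B$ be a Brownian motion, and let $\xi$ be an independent uniform variable, called the \textit{seed}. Denote by $(\A_t)$ the usual augmentation of $(\sigma(\xi,B_s,s\leq t))$.

\begin{definition}
A rule is a pair $(B',\tau)$, where $B'$ is an $(\A_t)$-adapted process with paths in $W$, and $\tau$ is a finite stopping time such that $\sh_\tau B'=\sh_\tau B$. It is exact if $B'$ has law $\mu$. A family of rules is Borel if $(B',\tau)$ is a Borel function of the parameter, $\xi$ and $B$.
\end{definition}

An adapted process on $[0,T]$ defines a rule with $\tau=T$. One seed yields a sequence of independent seeds. Thus a rule $(B',\tau)$ can be \textit{followed} by another one, which is run after time $\tau$ with the input $\sh_\tau B$ and a new seed. The second rule may be chosen in a Borel family, according to an $\A_\tau$-measurable parameter.

\begin{lemma}\label{concat}
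Let $(B^1,\tau_1)$ be a rule such that the law of $B^1$ is absolutely continuous with respect to $\mu$. Let $(B^2,\tau_2)$ be obtained by following it with an exact rule.
\begin{enumerate}[(i)]
\item $B^2$ has the law of $B^1$, and $S_{\tau_1+t}(B^2)=S_{\tau_1}(B^1)S_t(\sh_{\tau_1}B^2)$.
\item Assume that $B^1$ has law $\mu$, that the operation is repeated indefinitely, and that $\tau_\infty:=\lim_j\tau_j$ is a.s. finite. Then there is an exact rule $(B^\infty,\tau_\infty)$ which coincides, together with its signature, with $B^j$ on $[0,\tau_j]$, for every $j$.
\end{enumerate}
\end{lemma}
\nproof Conditionally on the sigma-field $\A_{\tau_1}$ of the first rule, both $\sh_{\tau_1}B^1$ and $\sh_{\tau_1}B^2$ have law $\mu$. Hence $B^1$ and $B^2$ have the same law. Their signatures are adapted and continuous, so they agree up to $\tau_1$.

For rational $a<b$, $S_a^{-1}S_b$ is the limit in probability of the signatures of linear interpolations on $[a,b]$, along any deterministic partitions of vanishing mesh. Apply this to $B^2$ and, conditionally on $\A_{\tau_1}$, to $\sh_{\tau_1}B^2$. On $\{\tau_1<a\}$, the two sides of the identity in $(i)$ then have the same increment over $[a,b]$. The identity follows by continuity.

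In $(ii)$, every $B^j$ has law $\mu$. By Fatou's lemma, on each bounded interval, the lower limit of the $1/3$-H\"older norms of the $B^j$ is a.s. finite. The path which they define on $[0,\tau_\infty)$ therefore extends continuously to $\tau_\infty$. Continue it with the increments of $B$. The resulting process $B^\infty$ is the locally uniform limit of $(B^j)$, so it has law $\mu$. \nqed

By $(i)$, the discrepancy can be restarted at the end of a rule. If it is central in $G$ at that time, it stays constant as long as $B'$ copies the increments of $B$.

\section{Causal correction of a law}\label{2}
A process whose law is close to $\mu$ can be turned causally into an exact Brownian motion, by changing it on an event of small probability. The following lemma is a continuous time counterpart of Section 3 of \cite{BZ}.

\begin{lemma}\label{ctv}
Let $X$ be an adapted process on $[0,T]$ with law $f\mu$, where $f\in L^2(\mu)$. With a new seed, one can build an adapted process $Y$ on $[0,T]$, with law $\mu$, such that
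$$\PP(Y\neq X)\leq2|f-1|_{L^2(\mu)}.$$
\end{lemma}
\nproof On the Wiener space, let $L$ be the continuous martingale with terminal value $f$. Set $L_t^*:=\sup_{s\leq t}L_s$ and $\Xi:=1-L/L^*$. Since $dL^*$ is carried by $\{L=L^*\}$,
$$d\Xi_t=-\frac{dL_t}{L_t^*}+\frac{dL^*_t}{L^*_t}.$$
Let $H_t=H(t,\omega_{\cdot\wedge t})$, with $H$ bounded and Borel, and let $\sigma_t:=\sup\{s<t\mid\Xi_s=0\}$. The balayage formula (Theorem VI.4.2 of \cite{RY}) reads $H_{\sigma_T}\Xi_T=\int_0^TH_{\sigma_t}d\Xi_t$. We have $\sigma_t=t$ at all but countably many zeros of $\Xi$. Therefore
\begin{equation}\label{bal}
E_\mu[H_{\sigma_T}\Xi_T]=E_\mu\left[\int_0^TH_t\frac{dL_t^*}{L_t^*}\right].
\end{equation}

Let $\xi_1,\xi_2$ be new seeds, and set $\varsigma:=\inf\{t\leq T\mid L^*_t(X)\geq1/\xi_1\}$, with $\inf\emptyset=\infty$. Then $\PP(\varsigma>t\,|\,X)=1/L^*_t(X)$. Replacing $L_T$ by its optional projection $L_t$ yields
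\begin{equation}\label{rej}
E[H_\varsigma(X)1_{\{\varsigma\leq T\}}]=E_\mu\left[L_T\int_0^TH_t\frac{dL_t^*}{(L_t^*)^2}\right]=E_\mu\left[\int_0^TH_t\frac{dL_t^*}{L_t^*}\right].
\end{equation}
By~(\ref{bal}) and~(\ref{rej}), the law of $(\varsigma,X_{\cdot\wedge\varsigma})$ on $\{\varsigma\leq T\}$ is the image of $\Xi_T\mu$ by the map $\omega\to(\sigma_T,\omega_{\cdot\wedge\sigma_T})$. Let $Q$ be a kernel which disintegrates $\Xi_T\mu$ along this map.

Set $Y:=X$ on $\{\varsigma=\infty\}$. On $\{\varsigma\leq T\}$, use $\xi_2$ to draw $Y$ from $Q(\varsigma,X_{\cdot\wedge\varsigma};\cdot)$. This path agrees with $X$ up to $\varsigma$, and it is entirely known at time $\varsigma$. Thus $Y$ is adapted. Its law is $(L_T/L_T^*)\mu+\Xi_T\mu=\mu$. Finally,~(\ref{rej}) and Doob's inequality give
$$\PP(\varsigma\leq T)=E_\mu[\ln L_T^*]\leq E_\mu[L^*_T-1]\leq2|f-1|_{L^2(\mu)}.$$
\nqed

\section{Adapted steering of signatures}\label{3}
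In this section we relax the requirement that $B'$ has law $\mu$. We call a \textit{steering} an adapted process $B'$, on a deterministic interval $[0,T]$, whose law has a density in $L^2(\mu)$. Lemma~\ref{self} constructs a neighbourhood of discrepancies which finitely many controls send into a dilated copy of itself. The dilation shrinks time much faster than space, so the noise becomes negligible when the construction is iterated. This yields Proposition~\ref{steer}. Assume that $r\geq2$, and set
$$\Delta:=\delta_{1/2,1/16},\qquad\e:=\exp e_0=S_1(0).$$
We denote by $\widetilde B$ a Brownian motion built from the seed, hence independent of $B$.

\begin{lemma}\label{self}
There exist $h\in G_0$, a compact neighbourhood $K$ of $h$ in $G_0$, and a Borel map $k\to\phi_k$ from $K$ to a finite set of controls, such that
\begin{equation}\label{onestep}
\PP\left(S_1(\phi_k+\eps\widetilde B)^{-1}\,k\,S_1(\eps B)\notin\Delta K\right)\leq C\eps,
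\end{equation}
for all $k\in K$ and $\eps\in(0,1]$. Moreover $h=S_{t_0}(\phi^*)^{-1}S_{t_0}(\psi^*)$, for some $t_0>0$ and some controls $\phi^*,\psi^*$.
\end{lemma}
\nproof Let $R_t\subset G_t$ be the set of all $S_t(\phi)$, where $\phi$ is a control. The left invariant fields $e_0+\sum_iu_ie_i$, $u\in\R^d$, generate $\mathfrak g$. The accessibility theorem \cite{Kr} states that the set reached in forward time by a bracket generating family has non-empty interior. Hence some $R_t$ with $t>0$ has non-empty interior in $G_t$. By scaling, so has $R_1$ in $G_1$. Let $b$ be an interior point of $R_1$.

Since $\|\Delta g\|\leq\|g\|/2$, the product $P(g):=g\,(\Delta g)(\Delta^2g)\cdots$ converges, and $\Delta P(g)=g^{-1}P(g)$. Both $P(b)$ and $P(\e)$ belong to $G_{16/15}$, so $h:=P(b)P(\e)^{-1}$ belongs to $G_0$. It satisfies $\Delta h=b^{-1}h\e$. We may thus choose a compact neighbourhood $K$ of $h$ such that $K\e(\Delta h)^{-1}\subset R_1$.

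For every $k\in K$ there is then a control $\phi$ with $S_1(\phi)^{-1}k\e=\Delta h$, which is an interior point of $\Delta K$. By continuity and compactness, there are $c>0$ and a finitely valued Borel map $k\to\phi_k$ such that $u^{-1}kv\in\Delta K$ whenever $u,v\in G_1$ are within Euclidean distance $c$ of $S_1(\phi_k)$ and $\e$. Markov's inequality gives~(\ref{onestep}).

Finally, $R_1^{-1}R_1$ is a neighbourhood of $1$ in $G_0$. Its image $R_{a^2}^{-1}R_{a^2}$ by $\delta_{a,a^2}$ contains $h$ for large $a$. \nqed

\begin{proposition}\label{steer}
Let $z\in G_0$. There exist $p\in(0,1)$ and $A<\infty$ such that, for every $\eta>0$, some steering satisfies
$$\PP(\|z_T\|\leq\eta)\geq p,\qquad E[\|z_T\|]\leq A.$$
In the driftless case, for every $\eta>0$, some steering satisfies $E[\|z_T\|]\leq\eta$.
\end{proposition}
\nproof For $\lambda\geq1$, set $\Delta_j:=\delta_{\lambda,1}\Delta^j$ and $\eps_j:=2^{-j}/\lambda$. On $[0,t_0]$, take $B':=\widetilde B+\lambda\phi^*$. By~(\ref{chen}),
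$$\Delta_0^{-1}z_{t_0}=S_{t_0}(\phi^*+\widetilde B/\lambda)^{-1}\,(\Delta_0^{-1}z)\,S_{t_0}(B/\lambda).$$
The coordinates of $z$ on the words $0\cdots0$ vanish, so $\Delta_0^{-1}z\to1$ as $\lambda\to\infty$. If $B$ is replaced by $B+\lambda\psi^*$, the right hand side therefore converges to $h$ in probability. By the Cameron-Martin theorem,
$$2p:=\PP(z_{t_0}\in\Delta_0K)>0$$
for all large $\lambda$. Fix such a $\lambda$ for which $C\sum_j\eps_j\leq1/2$, where $C$ is the constant in~(\ref{onestep}).

Set $t_{j+1}:=t_j+16^{-j}$. On $[t_j,t_{j+1}]$, let $B'$ have the increments of $\widetilde B$, plus those of the control
$$t\to\lambda2^{-j}\phi_k(16^j(t-t_j))$$
if $z_{t_j}=\Delta_jk$ for some $k\in K$. Otherwise add no control. By~(\ref{chen}), on the event $\{z_{t_j}=\Delta_jk\}$,
$$z_{t_{j+1}}=\Delta_j\left(S_1(\phi_k+\eps_j\widetilde B^{(j)})^{-1}\,k\,S_1(\eps_jB^{(j)})\right).$$
Here $B^{(j)}$ and $\widetilde B^{(j)}$ are the rescaled increments of $B$ and $\widetilde B$. They are standard Brownian motions, independent of $z_{t_j}$. By~(\ref{onestep}), with probability at least $p$, we have $z_{t_j}\in\Delta_jK$ for all $j$.

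Stop at $T:=t_n$. Since $\|\Delta_jg\|\leq\lambda2^{-j}\|g\|$, the first inequality holds for large $n$. For the same reason, the signatures of $B$ and $B'$ over $[t_j,t_{j+1}]$ have expected norm at most $C\lambda2^{-j}$. Hence~(\ref{tri}) bounds $E[\|z_T\|]$ uniformly in $n$. On $[0,T]$, $B'-\widetilde B$ takes its values in a finite set of controls. The law of $B'$ is thus dominated by a finite sum of Cameron-Martin translates of $\mu$, so its density is in $L^2(\mu)$.

In the driftless case, Chow's theorem gives a control $\phi$ with $S_1(\phi)=z$. Take $B':=B+\phi(\cdot/T)$. Then $z_T$ has the law of $S_1(\phi+\sqrt TB)^{-1}zS_1(\sqrt TB)$, so $E[\|z_T\|]\to0$ as $T\to0$. \nqed

\section{Causal coupling of all iterated path and time integrals}\label{4}
For $r\geq2$, let $Z$ be the set of elements of $G_0$ whose coordinates of weights $1,\dots,r-1$ vanish. It is a closed central subgroup of $G$, and it is stable under dilations. Lemma~\ref{dilute} turns a steering from $z\in Z$ into an exact rule, whatever the size of its density. Proposition~\ref{rules} follows by induction on $r$, and Theorem~\ref{main} removes the seed.

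\subsection{Steering at a random time}
A \textit{restoring family} with constants $\alpha\in(0,1)$ and $\Lambda\geq1$ is a Borel family of exact rules, indexed by $g\in G_0$, such that
\begin{equation}\label{rest}
g_\tau\in Z\ \text{a.s.},\qquad E[\tau^{\alpha/2}]+E[\|g_\tau\|^\alpha]\leq(\Lambda\|g\|)^\alpha.
\end{equation}
By Jensen's inequality, each of $E[\tau^{\beta/2}]$ and $E[\|g_\tau\|^\beta]$ is then at most $(\Lambda\|g\|)^\beta$, for $\beta\leq\alpha$.

\begin{lemma}\label{dilute}
Assume that a restoring family exists. Let $z\in Z$ and $0<\beta<\alpha$. Let a steering on $[0,T]$ be given, and set $\mathfrak{m}:=E[\|z_T\|^\beta]$. For every $\eps>0$ there is an exact rule such that
$$z_\tau\in Z\ \text{a.s.},\qquad E[\tau^{\beta/2}]<\infty,\qquad E[\|z_\tau\|^\beta]\leq\Lambda^{2\beta}\mathfrak{m}+\eps.$$
\end{lemma}
\nproof Let $f$ be the density of the steering. By~(\ref{tri}) and the Cauchy-Schwarz inequality, $E[\|z_T\|]<\infty$. Follow the steering with the restoring rule of $z_T$. This gives a rule of duration $T+\tau'$, with a final discrepancy $z'\in Z$, such that
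$$E[\|z'\|^\beta]\leq\Lambda^\beta\mathfrak{m},\qquad E[(\tau')^{\alpha/2}]<\infty.$$
By Lemma~\ref{concat} its law is $f\mu$, where $f$ depends only on the path on $[0,T]$.

Let $J$ be uniform on $\{0,\dots,N-1\}$, drawn from a new seed. Let $X$ copy $B$ until time $JT$, and then run the above rule. Since $z$ is central, the discrepancy at time $JT$ is still $z$. The law of $X$ has the density
$$f_N:=\frac1N\sum_{j=0}^{N-1}f\circ\sh_{jT}.$$
The terms of this sum are independent under $\mu$, so $|f_N-1|_{L^2(\mu)}=N^{-1/2}|f-1|_{L^2(\mu)}$.

Apply Lemma~\ref{ctv} on $[0,2NT]$. We obtain an adapted process $Y$ of law $\mu$. Denote by $z''$ its discrepancy at time $2NT$. The event
$$\Omega_N:=\{Y\neq X\}\cup\{\tau'>NT\}$$
has probability at most $CN^{-\alpha/2}$. Outside it we have $z''=z'$, since $z'$ is central. By~(\ref{tri}), $\|z''\|$ has $L^q$ norm at most $C_q\sqrt N$ for every $q$. H\"older's inequality gives
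$$E[\|z''\|^\beta1_{\Omega_N}]\leq C_qN^{\beta/2}N^{-\frac\alpha2(1-\frac\beta q)}.$$
As $\beta<\alpha$, this tends to $0$ as $N\to\infty$, provided that $q$ is large. Thus $E[\|z''\|^\beta]\leq\Lambda^\beta\mathfrak{m}+o(1)$. Take $N$ large, and follow the exact rule $(Y,2NT)$ with the restoring rule of $z''$. \nqed

\begin{proposition}\label{rules}
For all $d,r\geq1$ there exist $\beta\in(0,1)$, $C<\infty$, and a Borel family of exact rules, indexed by $g\in G_0$, such that
$$g_\tau=1\ \text{a.s.},\qquad E[\tau^{\beta/2}]\leq C\|g\|^\beta.$$
In the driftless case, $\beta$ can be any number in $(0,1)$.
\end{proposition}
\nproof For $r=1$, the reflection coupling has these properties for every $\beta<1$. Let $r\geq2$, and assume the statement at order $r-1$, with an exponent $\alpha'$. Given $g\in G_0$, use the rule associated with its truncation at order $r-1$. By Lemma~\ref{mom} and~(\ref{tri}), this is a restoring family for every $\alpha<\alpha'$. Fix $\alpha$ and the corresponding $\Lambda$. By~(\ref{rest}) and Lemma~\ref{concat}, it is enough to construct the required family for $g\in Z$.

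Let $\Sigma:=\{z\in Z\mid\|z\|=1\}$ and $z\in\Sigma$. By H\"older's inequality, the steering of Proposition~\ref{steer} satisfies
$$\Lambda^{2\beta}E[\|z_T\|^\beta]\leq(\Lambda^2\eta)^\beta+(\Lambda^2A)^\beta(1-p)^{1-\beta}.$$
The constants $p$ and $A$ do not depend on $\eta$. Choose first $\beta<\alpha$ so small that the last term is less than $1$. Then choose $\eta$ so small that the sum is less than $1$. In the driftless case, the left hand side can be made less than $1$ for any prescribed $\beta<\alpha$. In both cases, Lemma~\ref{dilute} gives an exact rule with
\begin{equation}\label{contr}
z_\tau\in Z,\qquad E[\tau^{\beta/2}]<\infty,\qquad E[\|z_\tau\|^\beta]<1.
\end{equation}

If the same rule is started from $y\in Z$, its final discrepancy is $yz^{-1}z_\tau$. Hence~(\ref{contr}) holds uniformly on a neighbourhood of $z$. Cover the compact set $\Sigma$ by finitely many such neighbourhoods. Keep the smallest of the exponents, which is allowed by Jensen's inequality. By Brownian scaling, we obtain $c<1$ and a Borel family of exact rules, indexed by $z\in Z$, such that
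$$z_\tau\in Z,\qquad E[\tau^{\beta/2}]\leq C\|z\|^\beta,\qquad E[\|z_\tau\|^\beta]\leq c\|z\|^\beta.$$

Run these rules one after the other, each from the current discrepancy. Denote their ending times by $\tau_j$, with $\tau_0=0$. Then
$$E[\|z_{\tau_j}\|^\beta]\leq c^j\|z\|^\beta,\qquad E[\tau_\infty^{\beta/2}]\leq\sum_jE[(\tau_{j+1}-\tau_j)^{\beta/2}]\leq\frac{C\|z\|^\beta}{1-c}.$$
Lemma~\ref{concat} provides an exact limiting rule. Its discrepancy is continuous, so $z_{\tau_\infty}=1$. In the driftless case, $\beta<\alpha<\alpha'<1$ were arbitrary. \nqed

\subsection{From plans to maps}

\begin{lemma}\label{seed}
There is a Borel function $u$ of the path on $[0,1]$ such that $u(B)$ is uniform and independent of $S_1(B)$.
\end{lemma}
\nproof It is enough to show that the conditional law of $B|_{[0,1]}$ given $S_1(B)$ is a.s. without atoms. Indeed, one may then identify the path space with $\R$ by a Borel isomorphism, and apply the conditional distribution function.

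Suppose that this fails. Selecting one atom measurably, we get a Borel set $F$ with $\mu(F)>0$ on which $S_1$ is injective. Let $n:=\dim\mathbb{T}$, and let $\phi_0,\dots,\phi_n$ be linearly independent controls. For each $c\in\R^{n+1}$, we have $S_1(\omega+\sum c_i\phi_i)=P_\omega(c)$ for $\mu$-a.e. $\omega$, where $P_\omega$ is a polynomial map. For each $c$, the event $\{\omega+\sum c_i\phi_i\in F\}$ has positive probability. By Fubini's theorem, some $P_\omega:\R^{n+1}\to\R^n$ is injective on a set of positive Lebesgue measure. But outside a null set $P_\omega$ has constant rank at most $n$, so it is locally a projection in smooth coordinates. This is a contradiction. \nqed

\begin{theorem}\label{main}
For all $d,r\geq1$ there exist $\beta\in(0,1)$ and $C<\infty$ with the following property. For every $g\in G_0$ there are $\Psi_g\in\mathcal{R}_a(\mu,\mu)$ and a Brownian stopping time $\tau_g$, jointly Borel in $(g,\omega)$, such that $E_\mu[\tau_g^{\beta/2}]\leq C\|g\|^\beta$ and, $\mu$-a.s.,
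$$S_t(\Psi_g(\omega))=g\,S_t(\omega)\quad\text{for all }t\geq\tau_g.$$
In the driftless case, $\beta$ can be any number in $(0,1)$.
\end{theorem}
\nproof Take the identity map if $g=1$. Otherwise let $s:=\|g\|^2$, and set $B'_t:=\sqrt2B_{t/2}$ for $t\leq2s$. This is an adapted process of law $\mu$. This piece of path and the discrepancy $g_{2s}$ are measurable with respect to
$$\mathcal{H}:=\sigma\left(B|_{[0,s]},\,S_s(\sh_sB)\right).$$
By Lemma~\ref{seed} and scaling, some function $\xi$ of $\sh_sB|_{[0,s]}$ is uniform and independent of $\mathcal{H}$.

After time $2s$, run the rule of Proposition~\ref{rules} associated with $g_{2s}$, with seed $\xi$ and input $\sh_{2s}B$. Conditionally on $\mathcal{H}$, its output has law $\mu$. Thus $B'$ is a Brownian motion, and it is an adapted function of $B$ alone. By~(\ref{tri}), $E[\|g_{2s}\|^\beta]\leq C\|g\|^\beta$, which gives the moment bound. \nqed

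\begin{corollary}\label{nil}
Let $V_0,\dots,V_d$ be left invariant vector fields on a connected nilpotent Lie group, and let $x,y$ be two points. If~(\ref{SDE}) has a successful coupling from $x$ and $y$, then it has one of the form $(B,\Psi(B))$, with $\Psi\in\mathcal{R}_a(\mu,\mu)$.
\end{corollary}
\nproof For $r$ large, there is a homomorphism $\chi$ from $G$ to the group whose differential maps $e_i$ to $V_i$. We have $X^x_t(B)=x\chi(S_t(B))$. If two solutions can meet, then $y^{-1}x=\chi(g)$ for some $g\in G_0$. Take $\Psi:=\Psi_g$. \nqed

\section{The price of causality}\label{5}
Given $g\in G_0$ and a plan in $\Pi_c(\mu,\mu)$, define the coupling time by
$$\tau:=\inf\{t\mid g_s=1\text{ for all }s\geq t\}.$$
Assertion $(i)$ below shows that the driftless exponent of Theorem~\ref{main} is sharp. Assertion $(ii)$ shows that a small exponent cannot be avoided once time integrals are present.

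\begin{theorem}\label{rates}
For every plan in $\Pi_c(\mu,\mu)$, the following assertions hold.
\begin{enumerate}[(i)]
\item If $g\neq1$, then $E[\tau^{\beta/2}]=\infty$ for all $\beta>1$.
\item Let $r\geq4$ and $k:=\lfloor d/40\rfloor\geq3$, and let $g:=\exp(-\frac12\sum_i[e_i,[e_i,e_0]])$. Then $E[\tau^{\beta/2}]=\infty$ for all $\beta>4k2^{-k}$.
\end{enumerate}
\end{theorem}
\nproof In both cases assume that $E[\tau^{\beta/2}]<\infty$. Denote by $D_t=D_0+B_t-B'_t$ the part of weight one of $g_t$. It vanishes after $\tau$.

$(i)$ For large $p$, $E[|D_t|]\leq C_p(1+\sqrt t)\,\PP(\tau\geq t)^{1-1/p}$ tends to $0$ as $t\to\infty$. Let $(\mathcal{F}'_s)$ be the filtration of $B'$. By causality, $E[D_t|\mathcal{F}'_s]=E[D_s|\mathcal{F}'_s]$ for $t\geq s$, so this expectation vanishes. Hence $D_0=0$ and $E[B_s|\mathcal{F}_s']=B'_s$. As $B_s$ and $B'_s$ have the same variance, $B'=B$. Then $g_t$ is a conjugate of $g$ and never equals $1$, which is a contradiction.

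$(ii)$ Here $D_0=0$. Set $I_t:=\int_0^tD_sds$, and define the symmetric matrix valued local martingale
$$M_t:=\mathrm{Id}+\int_0^t\left(I_s\,dB_s^\top+dB_s\,I_s^\top\right).$$
Integration by parts gives
$$M_t+\int_0^tD_sD_s^\top ds=\mathrm{Id}+\int_0^t\left(B'_sB_s'^\top-B_sB_s^\top\right)ds+I_tB_t^\top+B_tI_t^\top.$$
For $t\geq\tau$ we have $S_t(B')=gS_t(B)$. Reading the coordinates $i0$ shows that $I_t=0$. Reading the coordinates $ij0+ji0$ then shows that the right hand side vanishes. Therefore $M$ is constant after $\tau$, and $M_\infty$ is negative semi-definite.

Set $\sigma:=\mathrm{tr}\,M$ and $q:=\mathrm{tr}\,M^2$. Then
$$d\sigma=2\langle I,dB\rangle,\qquad dq=4\langle MI,dB\rangle+2(d+1)|I|^2dt,\qquad|MI|^2\leq q|I|^2.$$
It follows that $1/q$ is a non-negative local supermartingale, so $q$ never vanishes. Let
$$\eps:=k2^{-k-1},\qquad a:=k/2-\eps\in[k/4,k/2],\qquad u:=\sigma^-/\sqrt q.$$
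We express drifts in units of $q^{\eps-1}|I|^2dt$. By It\^o's formula, the drift of $q^\eps$ is at least
$$\eps(2d-6)\geq\eps d\geq20k^22^{-k}.$$
Since $d\geq40k$, the drift of $(\sigma^-)^kq^{-a}=q^\eps u^k$ is at most
$$2k(k-1)u^{k-2}+8ka\,u^{k-1}+8a(a+1)u^k-2(d+1)a\,u^k\leq k^2u^{k-2}(2+4u-16u^2).$$
The last expression is non-positive for $u\geq1/2$, and at most $16k^22^{-k}$ for $u\leq1/2$. Hence $F:=q^\eps(1-u^k)$ is a local submartingale.

By the Burkholder-Davis-Gundy inequality, Young's inequality, and Lemma~\ref{mom},
$$E\Big[\sup_tq_t^\eps\Big]\leq C+CE\Big[\Big(\tau^3\sup_{t\leq\tau}|D_t|^2\Big)^\eps\Big]\leq C+CE\Big[\tau^{4\eps}+\sup_{t\leq\tau}|D_t|^{8\eps}\Big]<\infty,$$
because $8\eps<\beta$. Thus $F$ has an integrable upper bound, and Fatou's lemma gives $E[F_\infty]\geq F_0=d^\eps>0$. But $u\geq1$ for every non-zero negative semi-definite matrix, so $F_\infty\leq0$. This is a contradiction. \nqed

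\begin{remarkk}
Unconstrained couplings do not suffer this loss. By Malliavin calculus, $S_1(B)$ has a density in the Schwartz class on $G_1$. By scaling, the total variation distance between the laws of $S_t(B)$ and $gS_t(B)$ is therefore $O(t^{-1/2})$, for all $d$ and $r$. We do not know the best causal exponent in the presence of time integrals.
\end{remarkk}

\section{Stochastic differential equations under the parabolic H\"ormander condition}\label{6}
Two solutions of~(\ref{SDE}) whose signatures are matched to a high order end very close to each other. Theorem~\ref{hor} iterates this fact. The distances then decrease doubly exponentially, so any positive exponent in Theorem~\ref{main} is enough. Corollary~\ref{compact} gives the global statement.

\subsection{Framework of this section}
Let $\mathcal{M}$ be $\R^n$, or a compact submanifold of $\R^n$ without boundary. The fields $V_0,\dots,V_d$ are smooth on $\R^n$, bounded with all their derivatives, and tangent to $\mathcal{M}$. For a word $w=w_1\cdots w_l$, let $V_w$ be the differential operator $V_{w_1}\cdots V_{w_l}$. For $\zeta\in\mathfrak g_0$, the operator $V_\zeta:=\sum_w\langle\zeta,w\rangle V_w$ is a vector field.

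Denote by $\mathfrak g_0^m$ the elements of $\mathfrak g_0$ which involve only weights at most $m$. The \textit{parabolic H\"ormander condition} holds at $x_0$ if, for some $m$,
\begin{equation}\label{PHC}
\{V_\zeta(x_0)\mid\zeta\in\mathfrak g_0^m\}=T_{x_0}\mathcal{M}.
\end{equation}
The implicit function theorem then gives a neighbourhood $O'$ of $x_0$, and a smooth map $\zeta:O'\times O'\to\mathfrak g_0^m$, such that
\begin{equation}\label{ift}
x=\exp(V_{\zeta(x,y)})y,\qquad\|\zeta(x,y)\|\leq C|x-y|^{1/m}.
\end{equation}
Here $\|\cdot\|$ is given by the same formula as on $G$. For $x,y\in O'$, set
$$\rho(x,y):=\min\{\|\zeta\|\mid\zeta\in\mathfrak g^m_0,\ x=\exp(V_\zeta)y\}\leq C|x-y|^{1/m}.$$

We use the stochastic Taylor formula (Proposition 2.1 of \cite{LV}). For a coordinate function $\varphi$ and for $\ell\leq1$, uniformly in $x$,
\begin{equation}\label{taylor}
E\Big[\Big|\varphi(X^x_\ell(B))-\sum_{|w|\leq r}V_w\varphi(x)\langle S_\ell(B),w\rangle\Big|\Big]\leq C\ell^{(r+1)/2}.
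\end{equation}

\subsection{Local and global couplings}

\begin{theorem}\label{hor}
Assume~(\ref{PHC}), and let $\kappa\in(0,1)$. There exist $\beta>0$, $C<\infty$ and a neighbourhood $O$ of $x_0$ with the following property. For all $x,y\in O$, with $\rho:=\rho(x,y)$, there is $\Psi\in\mathcal{R}_a(\mu,\mu)$ such that
$$\PP\left(X^x_t(B)=X^y_t(\Psi(B))\text{ for all }t\geq2\rho^{2\kappa}\right)\geq1-C\rho^{\beta(1-\kappa)}.$$
If $V_0=0$, then $\beta$ can be any number in $(0,1)$.
\end{theorem}
\nproof Choose $r$ with $\kappa(r+1)\geq2m+2$, and take $\beta$ from Theorem~\ref{main}. If $V_0=0$, use the driftless case.

We first describe one stage. Let $x=\exp(V_\zeta)y$, with $\zeta\in\mathfrak g_0^m$ and $\|\zeta\|\leq\rho\leq1$. Set $\ell:=\rho^{2\kappa}$, $g:=\exp\zeta$ and $B':=\Psi_g(B)$. Since $\|g\|\leq C\rho$,
\begin{equation}\label{fail}
\PP(g_\ell\neq1)\leq\PP(\tau_g>\ell)\leq C\rho^{\beta(1-\kappa)}.
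\end{equation}
Taylor's formula along the flow of $V_\zeta$ gives
$$V_w\varphi(x)=\sum_{|v|\leq r}\langle g,v\rangle V_vV_w\varphi(y)+O(\rho^{r+1}).$$
Insert this in~(\ref{taylor}). Since $\rho\leq\sqrt\ell$, the terms with $|v|+|w|>r$ are $O(\ell^{(r+1)/2})$ in $L^1$. Up to an error of this size,
$$\varphi(X^x_\ell(B))=\sum_{|w|\leq r}V_w\varphi(y)\langle gS_\ell(B),w\rangle.$$
As $B'$ has law $\mu$,~(\ref{taylor}) also applies to $X^y_\ell(B')$. The two expansions coincide on $\{g_\ell=1\}$, and $\ell^{(r+1)/2}\leq\rho^{2m+2}$. By~(\ref{fail}) and Markov's inequality,
\begin{equation}\label{stage}
\PP\left(|X^x_\ell(B)-X^y_\ell(B')|>\rho^{2m+1}\right)\leq C\rho^{\beta(1-\kappa)}.
\end{equation}
Call the stage \textit{good} if the two endpoints lie in $O'$ and are within $\rho^{2m+1}$ of each other. In that case~(\ref{ift}) joins them by an element of norm at most $C\rho^{2+1/m}$. This is at most $\rho^2$ when $\rho$ is small.

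Now take $O$ small, with closure in $O'$, and let $x\neq y$ belong to $O$. Set $\rho_j:=\rho^{2^j}$. Run successive stages with the parameters $\rho_j$, on consecutive intervals of lengths $\rho_j^{2\kappa}$, as long as they are good. After a stage which is not good, let $B'$ copy the increments of $B$. Do the same after the time
$$t_*:=\sum_{j\geq0}\rho_j^{2\kappa}\leq2\rho^{2\kappa}.$$
By Lemma~\ref{concat}, $B'$ has law $\mu$. No seed is used, so $B'=\Psi(B)$ with $\Psi\in\mathcal{R}_a(\mu,\mu)$.

Each of the two solutions leaves $O'$ before $t_*$ with probability at most $C_pt_*^p$ for every $p$, hence at most $C\rho$. By~(\ref{stage}), all stages are good outside an event of probability at most
$$C\rho+C\sum_j\rho_j^{\beta(1-\kappa)}\leq C\rho^{\beta(1-\kappa)}.$$
When all stages are good, the solutions agree at time $t_*$ by continuity. They agree afterwards by pathwise uniqueness. \nqed

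\begin{remarkk}
Theorem~\ref{hor} implies that, for $t>0$, the law of $X^x_t$ is H\"older continuous in total variation with respect to $x$ near $x_0$. This consequence is classical (\cite{Ho}, \cite{Ma}). Here it is obtained by coupling alone.
\end{remarkk}

\begin{corollary}\label{compact}
Let $\mathcal{M}$ be compact, and assume~(\ref{PHC}) at every point. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For all $x,y\in\mathcal{M}$, there is $t>0$ such that the laws of $X^x_t$ and $X^y_t$ are not mutually singular.
\item There exist $c,C>0$ such that, for all $x,y\in\mathcal{M}$, some $\Psi\in\mathcal{R}_a(\mu,\mu)$ satisfies, for every $t\geq0$,
$$\PP\left(X^x_s(B)=X^y_s(\Psi(B))\text{ for all }s\geq t\right)\geq1-Ce^{-ct}.$$
\end{enumerate}
\end{corollary}
\nproof Clearly $(ii)$ implies $(i)$. Assume $(i)$. In the proof of Theorem~\ref{hor}, one may start from the element $\zeta(x,y)$ of~(\ref{ift}) and from a fixed small $\rho\geq\|\zeta(x,y)\|$. The map $\Psi$ is then Borel in $(x,y)$. By compactness, there are $\eta>0$ and a Borel family of maps in $\mathcal{R}_a(\mu,\mu)$ which make the solutions agree at time $1$ with probability at least $1/2$, whenever $|x-y|<\eta$.

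Let $x,y$ be arbitrary, and take $t$ from $(i)$. The supports of the two laws intersect. Hence two independent solutions are at distance less than $\eta$ at time $t$ with positive probability. To imitate independence by a map, set $B':=\sqrt2B_{\cdot/2}$ on $[0,2s]$, and continue $B'$ with a Brownian motion built from $\sh_sB|_{[0,s]}$. This defines an element of $\mathcal{R}_a(\mu,\mu)$. As $s\to0$, the law of the two solutions at time $t+2s$ converges to the product law. So, for small $s$, they are at distance less than $\eta$ with positive probability.

This probability is lower semi-continuous in $(x,y)$. By compactness, finitely many such maps and times serve for all pairs, with a probability at least $p>0$. Following them with the local coupling gives a cycle of bounded length, at the end of which the solutions agree with probability at least $p/2$. Repeat the cycles until this happens, and then copy the increments of $B$. By Lemma~\ref{concat}, this defines a map in $\mathcal{R}_a(\mu,\mu)$. The number of cycles has a geometric tail, which gives $(ii)$. \nqed

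\end{document}
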